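# Thresholds and number of internal localized eigenmodes on spin discrete breathers in easy axis antiferromagnetic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the thresholds of the internal localized eigenmodes of spin discrete breathers in antiferromagnetic chains with on-site easy axis anisotropy, which were known only numerically. Let $C$ be the ratio of exchange to anisotropy and $\omega$ the breather frequency. For $C\le 1/2$ and $2C<\omega<\sqrt{1+4C}$ we prove that a breather exists and carries a symmetric eigenmode, so that the reported symmetric threshold is absent. For small $C$ the antisymmetric threshold is the analytic curve $\omega=1+C+C^2+O(C^3)$, and not a fractional power law. For small amplitudes we count the eigenmodes between the two spin wave bands. New ones appear at $C=j(j+1)/4$, and a second family appears for $C>2+\sqrt5$.

---

A nonlinear lattice without any defect can hold energy near a few sites in a periodic motion, called a discrete breather (DB) [1]. MacKay and Aubry constructed such motions by continuation from the limit of uncoupled sites [2].

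Spin lattices are a natural setting for DB's. Lai, Kiselev and Sievers found them in easy axis antiferromagnetic chains [3], and they have been generated and counted in a quasi-1D antiferromagnet [4]. Existence proofs for ferromagnetic chains at weak coupling were given in Ref. [5].

Small oscillations bound to a DB, its internal localized eigenmodes (ILE's), govern how it scatters linear waves [6]. In the discrete nonlinear Schrödinger (DNLS) equation they appear at finite coupling [7] and are absent for a one-site DB at weak coupling [8]. Kim and Kim studied the antiferromagnet numerically [9]. For $\omega<1$ they found that a symmetric and an antisymmetric ILE both start at $C=0$. For $\omega>1$ they reported a nearly straight threshold for the symmetric ILE, followed by an antisymmetric threshold fitted by a power law with exponent 0.72. We know of no later derivation of these thresholds.

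In this paper we obtain the thresholds analytically for the infinite chain. We confirm the picture for $\omega<1$, correct both thresholds for $\omega>1$, and find further ILE's at stronger coupling. The results are labeled (I)–(IV), and each is followed by its proof.

The chain has the Hamiltonian
$$\mathcal H=2J\sum_n{\bf S}_n\cdot{\bf S}_{n+1}-D\sum_n(S_n^z)^2,\qquad C=J/D>0. \tag{1}$$
With ${\bf m}_n={\bf S}_n/S$ and time measured in units of $\hbar/2DS$,
$$i\dot m_n^+=m_n^zm_n^+-C[(m^z_{n-1}+m^z_{n+1})m_n^+-(m^+_{n-1}+m^+_{n+1})m_n^z].$$
We write $\sigma_n=(-1)^n$ and
$$\mu=1+2C,\quad \nu=\sqrt{1+4C},\quad r=\frac{2C}{\mu+\nu}=\frac{\nu-1}{\nu+1},\quad \delta=\nu-\omega,\quad \eta=\mu-\omega .$$
Then $\mu-\nu=2Cr$, $C(1-r)^2=r$ and $C(1-r^2)=r\nu$. Spin waves have frequencies $\pm[\nu,\mu]$, and we take $0<\omega<\nu$. Sums over even and odd sites are written $\sum_e$ and $\sum_o$. Also $\nabla f_n=f_{n+1}-f_n$ and $M[y]=\langle y,My\rangle$.

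Put $m_n^+=\sigma_ns_ne^{-i\omega t}$ and $m_n^z=\sigma_nc_n$, where $s_n=\sin\theta_n$ and $c_n=\cos\theta_n$. This gives
$$C(p_n-p_{n-1})=s_n(\sigma_n\omega-c_n),\qquad p_n=\sin(\theta_n-\theta_{n+1}). \tag{2}$$
A spin DB is a nonzero square-summable solution with $0\le\theta_n\le\pi/2$. Define
$$\tau_n=\sin^2\tfrac12(\theta_n-\theta_{n+1}),\qquad T_n=\tau_{n-1}+\tau_n,\qquad \lambda_n=2C(1-T_n)+c_n^2-\sigma_n\omega c_n .$$
Equation (2) implies
$$\lambda_ns_n=C(s_{n-1}+s_{n+1}),\qquad(\lambda_n-1)c_n=C(c_{n-1}+c_{n+1})-\sigma_n\omega . \tag{3}$$
In particular all $s_n$ are positive. When $\omega>2C$, Eq. (3) gives, for even $n$ and odd $m$,
$$\lambda_n<1,\qquad\lambda_m\ge1+\omega+C(c_{m-1}+c_{m+1}),\qquad s_m\le\frac C\mu(s_{m-1}+s_{m+1}). \tag{4}$$

We also need the uniform solutions, with angle $\alpha$ on even sites and $\beta$ on odd sites, $0<\beta<\alpha\le\pi/2$. They satisfy $2C\sin(\alpha-\beta)=\sin\alpha\,(\omega-\cos\alpha)=\sin\beta\,(\omega+\cos\beta)$, that is,
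$$2C[1-\cos(\alpha-\beta)]=\sin\alpha\sin\beta,\qquad\omega=\nu\cos(\alpha-\beta). \tag{5}$$

To linearize, we displace $\sigma_n{\bf m}_n$ in the rotating frame by $u_n\cos\Omega t$ in the polar direction and by $-v_n\sin\Omega t$ in the azimuthal direction. Then
$$L_+u=\Omega\sigma v,\qquad L_-v=\Omega\sigma u, \tag{6}$$
where $L_+=L_-+2B$ and
$$(L_-v)_n=\lambda_nv_n-C(v_{n-1}+v_{n+1}),\qquad (Bu)_n=-\tfrac12s_n^2u_n+C(\tau_{n-1}u_{n-1}+\tau_nu_{n+1}).$$
The matrix $L_+$ is the Jacobian of Eq. (2):
$$L_+[u]=C\sum\cos(\theta_n-\theta_{n+1})(\nabla u_n)^2+\sum(\cos2\theta_n-\sigma_n\omega c_n)u_n^2 . \tag{7}$$
(The coefficient $B_n$ printed in the linearized equation of Ref. [9] lacks a factor 2, and we do not use that equation.)

A symmetric tridiagonal matrix with negative off-diagonal entries is nonnegative if it annihilates a positive sequence $d$. Indeed, its form at $dg$ is a positive combination of the $(\nabla g_n)^2$. Since $L_-s=0$, we have $L_-\ge0$.

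An ILE is a square-summable solution of Eq. (6) with $\Omega>0$. The continuous spectrum consists of a co-rotating band $[\nu-\omega,\mu-\omega]$ and a counter-rotating band $[\nu+\omega,\mu+\omega]$. The two give the same Floquet multipliers. We study the gap
$$\mu-\omega<\Omega<\Omega_e\equiv\nu+\omega .$$
An ILE just below $\Omega_e$ appears in a Floquet plot as a branch detached from the bottom of the band.

We first construct the DB, since a fixed $\omega>1$ cannot be continued to $C=0$. We shoot along a stable manifold, as is done for other reversible maps [10]. Two steps of Eq. (2) form a planar map. Its origin is a saddle with multipliers $e^{\pm2\kappa}$, where $2C\sinh\kappa=\sqrt{\nu^2-\omega^2}$.

The positive branch of the stable manifold gives sequences $\theta_n(\xi)$, $n\ge0$, which solve Eq. (2) for $n\ge1$. They satisfy $\theta_0\sim\xi$ as $\xi\to0$ and $\theta_{n+2}(\xi)=\theta_n(\xi e^{-2\kappa})$. The extension $\theta_{-n}=\theta_n$ is a solution exactly when
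$$G(\xi)\equiv2Cp_0-s_0(\omega-c_0)=0. \tag{8}$$
If the recursion is continued one more step, $G=C(p_{-1}+p_0)$ has the sign of $\theta_{-1}-\theta_1$. Hence $G>0$ for small $\xi$. We call the solution at the first zero of $G$ the *fundamental* DB.

**(I)** *For $2C<\omega<\nu$ the fundamental DB exists, and $\pi/2>\theta_n>\theta_{n+2}>0$ for $n\ge0$.*

Let $(0,\xi_*)$ be the maximal interval on which $G>0$ and all angles lie in $(0,\pi/2)$. On this interval $\theta_n>\theta_{n+2}$. For odd $n$ this is the inequality $G>0$ at a smaller $\xi$. For even $n$ it suffices to exclude $\theta_0=\theta_2$. In that case $p_0=-p_1$, and Eq. (2) at $n=2$ gives $G(\xi)=-G(\xi e^{-2\kappa})<0$.

If $\xi_*$ is finite, the angles have limits there, with $\theta_0\ge\theta_2>0$. Equation (3) at $n=1$ excludes $\theta_1=0$ and $\theta_1=\pi/2$. If $\theta_0=\pi/2$, then $G\ge0$ would give $\omega\le2C$. Therefore $G(\xi_*)=0$, and the argument for strict monotonicity still applies.

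If $\xi_*=\infty$, we obtain a solution on the whole chain with $d_n=\theta_n-\theta_{n+2}>0$. It tends to a uniform solution as $n\to-\infty$. We have $\tilde Ld=0$, where $\tilde L$ is the average of $L_+$ over the segment joining $(\theta_n)$ to $(\theta_{n+2})$. So $\tilde L\ge0$, and in the limit $L_+\ge0$ for the uniform solution. By Eq. (5), however, $L_+[s]$ per unit cell equals
$$4C[1-\cos(\alpha-\beta)]\sin\alpha\sin\beta-\sin^4\alpha-\sin^4\beta=-(\sin^2\alpha-\sin^2\beta)^2<0 .$$
A long truncation of $s$ gives a contradiction, which proves (I).

To count ILE's we use a Schur complement, as in the min-max theory of eigenvalues in gaps [11]. Put $u=a+b$, $v=a-b$ and $H=L_-+B$. The diagonal of $H$ is $h_n=\lambda_n-s_n^2/2$. Equation (6) says that $(a,b)$ is a critical point of
$$Q=\tfrac12(L_+[u]+L_-[v])-\Omega\langle u,\sigma v\rangle=A[a]+2\langle a,Bb\rangle+(H+\Omega\sigma)[b],\qquad A=H-\Omega\sigma .$$
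Suppose that $\Omega-\sigma_nh_n$ has a positive lower bound. By Eq. (4) this holds for $\omega>2C$ and $\Omega\ge1$. Then $A$ is invertible, because $-\sigma A$ has a positive symmetric part. The ILE's correspond to the kernel of
$$\mathcal S(\Omega)=H+\Omega\sigma-BA^{-1}B. \tag{9}$$
The value $\mathcal S[b]$ is the saddle value of $Q$, maximized over the even and minimized over the odd components of $a$. Setting either group of components to zero gives
$$-\sum_o\frac{y_m^2}{\Omega+h_m}\le-\langle y,A^{-1}y\rangle\le\sum_e\frac{y_n^2}{\Omega-h_n}. \tag{10}$$

In the gap, $\mathcal S$ is a compact perturbation of a positive definite operator. It therefore has a finite number $N(\Omega)$ of negative eigenvalues. On its kernel,
$$\partial_\Omega\mathcal S[b]=-\langle u,\sigma v\rangle=-L_-[v]/\Omega<0 .$$
The inequality is strict because $L_-v=0$ forces $u=v=0$. Thus $N$ is nondecreasing, and its jumps count the ILE's. For a DB symmetric about a site, this holds in each parity separately.

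Let $r_\Omega=2C/(\mu+\Omega-\omega)$, so that $r_{\Omega_e}=r$. Put $b_n=r_\Omega f_n$ on even sites and $b_m=f_m$ on odd sites. Then
$$\mathcal S[b]=Cr_\Omega\sum(\nabla f)^2+\frac{\nu^2-(\Omega-\omega)^2}{\mu+\Omega-\omega}\sum_of_m^2+V, \tag{11}$$
$$V=\sum U_nb_n^2+2C\sum\tau_nb_nb_{n+1}-\langle Bb,A^{-1}Bb\rangle,\qquad U_n=-2CT_n-\tfrac32s_n^2+\sigma_n\omega(1-c_n). \tag{12}$$
The middle term of Eq. (11) is nonnegative in the gap and vanishes at $\Omega_e$. For an exponentially decaying DB, the other terms are continuous in $\Omega$ with respect to the squared norm $\sum(\nabla f)^2+f_0^2$.

Two rules follow. If $\mathcal S(\Omega_e)$ is negative on a space of dimension $k$, then $N\ge k$ just below $\Omega_e$. If it is coercive in this norm on a subspace of codimension $k$, then $N\le k$ there.

**(II)** *Let $0<C\le1/2$ and $2C<\omega<\nu$. Every spin DB has an ILE with $1\le\Omega<\Omega_e$. A DB symmetric about $n=0$ has a symmetric one. It also has an antisymmetric one if $1-\cos\theta_0\ge C$, which holds for the fundamental DB whenever $\omega\le1$.*

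We first show that $N(1)=0$. It suffices to prove $Q\ge0$ at $\Omega=1$ when $a$ vanishes on even sites. Label each bond by its even end $n$ and its odd end $m$, and put $x=\cos(\theta_n-\theta_m)$. Then
$$2Q=\sum_o[(\lambda_m-s_m^2)u_m^2+\lambda_mv_m^2+2u_mv_m]+\sum_{\rm bonds}[(h_n+1)b_n^2-2Cb_n(xu_m-v_m)].$$
By Eq. (4), $s_m\le1/2$ and $s_m^2\le4C^2/\mu^2\le C/2\le(\lambda_m-1)/4$. Hence the first bracket is at least
$$C(2+c_{m-1}+c_{m+1})P_m,\qquad P_m=\tfrac34u_m^2+v_m^2 .$$
By Eq. (3), $h_n+1=\lambda_n+(1+c_n^2)/2\ge C(1+s_m+c_n^2)$. We minimize the second bracket over $b_n$ and use the Cauchy–Schwarz inequality and $0\le x\le c_n+s_m$. The bracket is then at least
$$-C\,\frac{1+\frac43(c_n+s_m)^2}{1+s_m+c_n^2}\,P_m\ge-C(1+c_n)P_m .$$
The last step follows from
$$(1+c)(1+s+c^2)-1-\tfrac43(c+s)^2=c\,(1-\tfrac53s-\tfrac13c+c^2)+s\,(1-\tfrac43s)\ge0$$
for $c\ge0$ and $0\le s\le1/2$. Adding the two bonds at each odd site gives $Q\ge0$.

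Next we take $f=1$ at $\Omega=\Omega_e$. A slow cutoff makes this sequence square summable at an arbitrarily small cost. At an even site,
$$(Bb)_n=CT_n-\tfrac12rs_n^2,\qquad\Omega_e-h_n=2CT_n+\tfrac32s_n^2+\omega(1+c_n)-2Cr\ge2CT_n+\tfrac32s_n^2 .$$
So $(Bb)_n^2/(\Omega_e-h_n)\le CT_n/2+r^2s_n^2/6$. Assigning each bond to its even end, Eqs. (10) and (12) give
$$V\le\sum_eW_n-\sum_o[\tfrac32s_m^2+\omega(1-c_m)], \tag{13}$$
$$W_n=-(\tfrac32-2r+2r^2)CT_n+r^2[\omega(1-c_n)-\tfrac43s_n^2].$$
Put $y=\omega-c_n$. Equation (2) and $p_n^2\le4\tau_n$ give $s_n^2y^2\le8C^2T_n\le4CT_n$. Since $\frac32-2r+2r^2\ge1$ and $s_n^2\ge1-c_n$,
$$W_n\le-(1-c_n)(\tfrac14y^2-r^2y+\tfrac43r^2)\le0 .$$
Therefore $V<0$. The count $N$ must jump in $[1,\Omega_e)$, and for a symmetric DB it jumps in the symmetric sector.

For the antisymmetric sector take $f_n={\rm sgn}\,n$. The same estimate gives
$$\tfrac12\mathcal S[b]<Cr-X,\qquad X=2C\tau_0+\tfrac32s_1^2+\omega(1-c_1). \tag{14}$$
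Use $\sin(\theta_0/2)\le\sqrt{\tau_0}+\sin(\theta_1/2)$, $s_1^2\ge2\sin^2(\theta_1/2)$ and the Cauchy–Schwarz inequality. They give $X\ge C(1-c_0)/(1+2C/3)$. As $r\le C/(1+C)$, the condition $1-c_0\ge C$ implies $X\ge Cr$.

Finally, the fundamental DB has $s_1\le2Cs_0/\mu$ by Eq. (4). Equation (8) then gives $\omega-c_0\ge2C(1-s_1/s_0)\ge2C/\mu\ge C$. For $\omega\le1$ this is the required condition, and (II) is proved.

Thus, for $1<\omega<\sqrt3$, the symmetric ILE is born together with the DB at $C=(\omega^2-1)/4$. At weak coupling we can give the exact count.

**(III)** *There are $C_0>0$ and an analytic function*
$$\omega_a(C)=1+C+C^2+O(C^3)$$
*with the following property. For $0<C<C_0$ and $2C<\omega<\nu$, the fundamental DB has exactly one symmetric ILE in the gap. It has exactly one antisymmetric ILE in the gap if $\omega<\omega_a$, and none if $\omega>\omega_a$. As $C\to0$ with $w=\eta/C$ fixed,*
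$$\Omega_e-\Omega=C^2\left[\frac{(z-1)^2}{2z}+o(1)\right], \tag{15}$$
*where $z=2w+1$ for the symmetric ILE, and $z=2w-1$ for the antisymmetric ILE when $w>1$.*

Equation (8) reads
$$\eta=1-c_0+2C(1-c_1)+2Cc_0s_1/s_0 .$$
Hence $1-c_0\le\eta$ and $1-c_0=\eta+O(C^2)$. We claim that, uniformly in $\omega$,
$$\theta_n=O(C/n)\qquad\text{for even }n\ge2. \tag{16}$$

Suppose first that $\epsilon=C^2/\eta$ is below a small constant $\epsilon_0$. Put $\theta_n=\sqrt\eta\,\phi_n$ on even sites and $\theta_m=C\sqrt\eta\,\phi_m$ on odd sites. Equation (2) becomes
$$\frac{s_n}{\sqrt\eta}\Big(1-\frac{1-c_n}{\eta}\Big)=O(\epsilon),\qquad(2-\eta)\phi_m=\frac{s_{m-1}+s_{m+1}}{\sqrt\eta}+O(C).$$
These equations are analytic in $(\phi,C,\epsilon,\eta)$, including $\eta=0$. Prescribe $\phi_0\in[0,2]$. At $C=\epsilon=0$ the equations for sites $n\ge1$ have a solution that vanishes for $n\ge2$. Its Jacobian is block triangular, with diagonal entries $1$ and $2-\eta$.

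The implicit function theorem, in the norm $\sup2^n|\phi_n|$, gives an analytic family with $\phi_n=O(\epsilon2^{-n})$ for $n\ge2$. This family is the initial arc of the stable manifold. Along it, $G/(\eta s_0)=1-(1-c_0)/\eta+O(\epsilon)$ has a single, simple zero. So the fundamental DB is analytic in these parameters, and $\theta_n=O(C\sqrt\epsilon\,2^{-n})$ for $n\ge2$. This implies Eq. (16).

In the remaining strip $\eta\le C^2/\epsilon_0$, all angles are $O(C)$, $\omega=1+O(C)$ and $\delta\le\eta$. The matrix $\tilde L$ is nonnegative on the half chain $n\ge0$, because $d_n>0$ there and $d_{-1}=0$. Test it with $g$ on even sites and $rg$ on odd sites. Equation (7) gives
$$0\le Cr\sum(\nabla g)^2+\sum_e(\delta-\tfrac43\theta_{k+2}^2)g_k^2 .$$
A tent function supported on $0\le k\le n-2$ yields $\theta_n^2\le\frac34\delta+O(C^2/n^2)$. This proves Eq. (16) for $n\le n_1=KC/\sqrt\delta$.

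If the constant $K$ is large, the same bound gives $\theta_n^2\le0.8\,\delta$ beyond $n_1$. There Eq. (3) implies $\lambda_n\ge\mu-\sigma_n\omega-\delta/2$. Moreover $(\mu-\delta/2)^2-\omega^2\ge4C^2+\delta/2$. The maximum principle for the first of Eqs. (3) then shows that $\theta_n/\sqrt\delta$ decays exponentially beyond $n_1$, at a rate at least of order $\sqrt\delta/C$. Thus $n\theta_n=O(C)$ there too.

It follows that $s_1=O(C\sqrt\eta)$, that $s_m=O(C^2/m)$ for odd $m\ge3$, and that $\tau_n=O(C^2/n^2)$ for $n\ge1$. The denominators in Eq. (10) are at least $C$ at $\Omega_e$. For antisymmetric $f$, Eq. (12) therefore gives
$$V=-2Xf_1^2+O(C^3)\sum_{n\ge1}f_n^2/n^2 .$$
Hardy's inequality $\sum_{n\ge1}f_n^2/n^2\le4\sum_{n\ge0}(\nabla f_n)^2$ turns this into
$$\frac{\mathcal S[b]}{2Cr}=[1+O(C)]\sum_{n\ge0}(\nabla f_n)^2-\frac X{Cr}f_1^2,\qquad\frac X{Cr}=w+O(C+Cw). \tag{17}$$
The form is coercive when $f_1=0$, so this sector has $N\le1$.

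For symmetric $f$ with $f_{\pm1}=0$, the same estimate holds on the two half chains. The center contributes $(h_0+\Omega_e)b_0^2\ge b_0^2/2$, which Eq. (10) lowers by at most $O(C)b_0^2$. So the symmetric sector also has $N\le1$, and (II) supplies its ILE.

There is no ILE in the gap below $\Omega=1$. Indeed, on even sites $h_n\le2C-\frac12+\frac32c_n^2-\omega c_n\le\mu-\omega$ for $C<1/4$. The reduction therefore holds in the whole gap, and $N(1)=0$.

By Eq. (17), the antisymmetric ILE exists for $w\ge2$ and is absent for $w\le1/2$. Between these values $\epsilon=C/w$, and the form (17) is a bounded operator on the sequence $\nabla f$. It depends analytically on $(C,w)$, since $V$ is even in the angles and is $O(C^2)$. Its lowest eigenvalue is simple and equals $1-w$ at $C=0$. This eigenvalue therefore changes sign on a single analytic curve.

In this range $\tau_n=O(C^34^{-n})$ for $n\ge1$, and the error in the bracket of Eq. (17) improves to $O(C^2)$. The curve thus satisfies $X/C=r+O(C^3)=C-2C^2+O(C^3)$. Equation (2) gives $\theta_1=\frac12C\theta_0[1+O(C)]$. Hence $1-c_0=\eta-C^2+O(C^3)$ and
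$$X/C=1-c_0-\theta_0\theta_1+2\theta_1^2/C+O(C^3)=\eta-C^2+O(C^3).$$
The threshold is $\eta=C-C^2+O(C^3)$, which is the stated $\omega_a$.

For the frequencies put $\Omega=\Omega_e-C^2E$ with $E>0$. Equation (11) divided by $C^2$ converges in operator norm to
$$\sum(\nabla f)^2+E\sum_of_m^2-w(f_1^2+f_{-1}^2).$$
In a null vector, each even component is the mean of its neighbors, and $f_{2j+1}=z^{-j}$ for $j\ge0$ with $E=(z-1)^2/2z$. The equation at site 1 gives $z=2w\pm1$. This proves (III).

The antisymmetric threshold is therefore $C=(\omega-1)-(\omega-1)^2+\cdots$. Its onset is linear, so the exponent 0.72 of Ref. [9] can only describe a fit over a finite range.

Equation (15) also suggests where the reported symmetric threshold comes from. The symmetric ILE decays by the factor $2w+1$ per cell, so it is very extended when $w$ is small. A finite chain resolves it only above some fixed $w$, and a line of fixed $w$ is straight in the $(\omega,C)$ plane. We offer this as an interpretation of the numerical data, not as a proved statement about them.

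We turn to small amplitudes at finite coupling. As $\delta\to0$ the gap stays open when $\mu<3\nu$, that is, for $C<4+3\sqrt2$.

**(IV)** *Let $0<C<4+3\sqrt2$, and define $\ell>0$ by $\ell(\ell+1)=4C$. For small $\delta>0$ the fundamental DB exists. If $\ell$ is not an integer, the upper half of the gap contains exactly $\lceil\ell\rceil$ ILE's, with*
$$\Omega_j=\Omega_e-\delta[(\ell-j)^2+o(1)],\qquad0\le j<\ell. \tag{18}$$
*The lower half contains none if $C<2+\sqrt5$. If $C>2+\sqrt5$, define $\ell'>0$ by*
$$\ell'(\ell'+1)=\gamma\equiv2\mu(\nu+1)(C-\nu)/\nu^2 .$$
*If $\ell'$ is not an integer, the lower half contains exactly $\lceil\ell'\rceil$ ILE's, at $\Omega=\mu-\omega+(\nu\delta/\mu)[(\ell'-j)^2+o(1)]$ for $0\le j<\ell'$. In both families mode $j$ has parity $(-1)^j$. The estimates are locally uniform in $C$ away from the excluded values.*

We first find the profile. Here $\kappa^2\simeq\nu\delta/2C^2$, and we put $R^2=4\delta/(1-r^2)$. At even sites use the coordinates $\phi=\theta_n/R$ and $\chi\propto-(p_{n-1}+p_n)$. Normalize $\chi$ so that the linear part of the two-step map is $e^{2\kappa\mathsf J}$, where $\mathsf J(\phi,\chi)=(\chi,\phi)$. The scale of $\theta_n$ is then $O(\kappa)$, and that of $p_{n-1}+p_n$ is $O(\kappa^2)$.

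The map is odd and analytic, so on $Z=(\phi,\chi)$ it has the form
$$Z_{j+1}=e^{2\kappa\mathsf J}Z_j+\mathcal N(Z_j),\qquad\mathcal N(Z)=2\kappa\,(0,-k\phi^3)+O(\kappa^2|Z|^3).$$
The uniform solutions are fixed points with $\chi=0$. By Eq. (5), they have $\beta\simeq r\alpha$ and $\delta\simeq(1-r^2)\alpha^2/2$. Hence $\phi^2\to1/2$, and $k=2$.

The stable orbits solve
$$Z_j=\zeta e^{-2\kappa j}(1,-1)-\sum_{i\ge j}e^{2\kappa(j-i-1)\mathsf J}\mathcal N(Z_i).$$
This is a Riemann sum for the integral equation of the decaying solutions of $\phi''=\phi-2\phi^3$. Those solutions are $\phi={\rm sech}(x-x_0)$, with $\zeta=2e^{x_0}$. Contraction for large $\kappa j$, and Gronwall's inequality on the remaining range, bound the difference by $O(\kappa\zeta e^{-2\kappa j})$ for $0<\zeta\le3$. The first zero of $G\propto-\chi_0$ therefore occurs at $x_0=O(\kappa)$. Equation (3) gives the odd sites, and we obtain
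$$\theta_n=e_n[\rho_n+O(\kappa Re^{-\kappa|n|})],\qquad\rho_n=R\,{\rm sech}\,\kappa n, \tag{19}$$
where $e_n=1$ on even sites and $e_n=r$ on odd sites.

To leading order, $C\tau_n=r\rho_n^2/4$ and
$$U_{\rm even}=\tfrac12(\nu-3-2r)\rho^2,\qquad U_{\rm odd}=-r\rho^2-\tfrac12(\nu+3)r^2\rho^2 .$$
In the upper half of the gap $A^{-1}$ is uniformly bounded, so the last term of $V$ is of order $\delta^2$. The coefficient of $f^2$ in $V$, per unit cell, is
$$r^2U_{\rm even}+U_{\rm odd}+4Cr\tau=-r(1+r)^2\rho^2=-4C(1-r^2)\,\delta\,{\rm sech}^2\kappa n .$$
Let $F(x)$ be the piecewise linear function with $F(\kappa n)=f_n$, and put $\Omega=\Omega_e-\delta E$. Since $Cr\kappa^2\simeq(1-r^2)\delta/2$, Eq. (11) becomes
$$\frac{2\kappa\,\mathcal S[b]}{(1-r^2)\delta}=\int[F'^2+(E-4C\,{\rm sech}^2x)F^2]\,dx+o(1)\|F\|^2 . \tag{20}$$
Here $\|F\|^2=\int[F'^2+(E+e^{-|x|})F^2]\,dx$, and the error is uniform for bounded $E\ge0$.

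In this norm the limiting form is the identity plus a compact operator. Whenever it is nondegenerate, the lattice form has the same number of negative directions for small $\delta$. The upper bound follows from Eq. (20), and the lower bound follows by interpolating the negative directions.

The operator $-d^2/dx^2-\ell(\ell+1)\,{\rm sech}^2x$ has the eigenvalues $-(\ell-j)^2$, $0\le j<\ell$, with parity $(-1)^j$. It has a bounded solution at zero energy only for integer $\ell$ [12]. The case $E=0$ thus gives the limit of $N$ at $\Omega_e$, and the cases $E>0$ locate its jumps. Since $\mathcal S>0$ at midgap for small $\delta$, Eq. (18) follows.

In the lower half of the gap we eliminate $b$ and the odd components of $a$ instead. The form $Q$ is positive definite on them for small $\delta$. What remains is $-\mathcal R[a]$, where
$$\mathcal R[a]=\sum_e(\Omega-h_n)a_n^2+\sum_o\frac{(Ha)_m^2}{\Omega+h_m}+O(\delta^2)\sum_ee^{-\kappa|n|}a_n^2 .$$
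On its kernel $\partial_\Omega\mathcal R=\langle u,\sigma v\rangle>0$, and $\mathcal R>0$ at midgap. Its negative directions therefore count the ILE's between $\Omega$ and midgap.

Put $a_{2j}=(-1)^jF(2\kappa j)$ and $\Omega=\mu-\omega+\nu\delta E/\mu$. Then $\Omega+h_m\simeq2\mu$, and $2\kappa\mu\mathcal R/\nu\delta$ has the form (20) with $4C$ replaced by
$$\frac{2\mu(\nu-3-2r)}{\nu(1-r^2)}=\gamma .$$
This number has the sign of $C-\nu$, which changes at $C=2+\sqrt5$. The limiting form is coercive for $\gamma<0$, and the preceding count applies for $\gamma>0$. This completes the proof of (IV).

On the border of existence of the DB, the first family gains a mode at each of
$$C=\tfrac12,\ \tfrac32,\ 3,\ 5,\ \tfrac{15}2,\qquad\text{that is,}\qquad\omega^2=3,\ 7,\ 13,\ 21,\ 31 .$$
The delayed appearance of the antisymmetric ILE is therefore confined to $\omega<\sqrt3$. For $\sqrt3<\omega<\sqrt7$ both ILE's are born with the DB, and at higher frequencies up to six modes of this family are born with it.

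These results bear on absorption experiments such as those of Ref. [4]. Only symmetric ILE's contribute to the total transverse moment [9]. The modes in Eq. (18) rotate against the DB, with laboratory frequencies $\nu-\delta(\ell-j)^2$ to leading order, while the DB line is at $\nu-\delta$. For $C<1/2$ the line $j=0$ lies between the DB and the band, as in the simulation of Ref. [9] at $C=0.3$. For $C>1/2$ it lies below the DB line, and for $C>3/2$ a second symmetric mode is present.

The mechanism differs from that of the DNLS equation, whose ILE's lie below the co-rotating band [7]. Here the DB binds spin waves of the opposite polarization, in the way that an optical soliton guides a second field by cross-phase modulation [13]. We have not treated modes outside the gap, or the case of overlapping bands. Nor have we proved that the curve $\omega_a(C)$ continues to the threshold point $(C,\omega)=(1/2,\sqrt3)$ found in (IV).

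In summary, for $C\le1/2$ and $2C<\omega<\sqrt{1+4C}$ the fundamental spin DB exists and always carries a symmetric ILE. At weak coupling the gap contains exactly one further ILE, which is antisymmetric, for $\omega$ below $1+C+C^2+O(C^3)$, and no further ILE above this curve. At small amplitude, ILE's detach from the counter-rotating band at $C=j(j+1)/4$, and from the top of the co-rotating band once $C>2+\sqrt5$.

---

[1] S. Flach and C. R. Willis, Phys. Rep. **295**, 181 (1998).

[2] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[3] R. Lai, S. A. Kiselev, and A. J. Sievers, Phys. Rev. B **54**, R12665 (1996); R. Lai and A. J. Sievers, Phys. Rep. **314**, 147 (1999).

[4] U. T. Schwarz, L. Q. English, and A. J. Sievers, Phys. Rev. Lett. **83**, 223 (1999); M. Sato and A. J. Sievers, Nature **432**, 486 (2004).

[5] Y. Zolotaryuk, S. Flach, and V. Fleurov, Phys. Rev. B **63**, 214422 (2001); J. M. Speight and P. M. Sutcliffe, arXiv:cond-mat/0111085.

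[6] S. W. Kim and S. Kim, Physica D **141**, 91 (2000).

[7] M. Johansson and S. Aubry, Phys. Rev. E **61**, 5864 (2000); Yu. S. Kivshar, D. E. Pelinovsky, T. Cretegny, and M. Peyrard, Phys. Rev. Lett. **80**, 5032 (1998).

[8] D. Pelinovsky and A. Sakovich, arXiv:1005.5087.

[9] S. W. Kim and S. Kim, arXiv:cond-mat/0207053.

[10] W.-X. Qin and X. Xiao, Nonlinearity **20**, 2305 (2007); D. Pelinovsky and G. Schneider, Ann. Henri Poincaré **18**, 1185 (2017).

[11] J. Dolbeault, M. J. Esteban, and E. Séré, J. Funct. Anal. **174**, 208 (2000).

[12] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, 3rd ed. (Pergamon, Oxford, 1977), §§23 and 25.

[13] M. Haelterman, A. P. Sheppard, and A. W. Snyder, Opt. Lett. **18**, 1406 (1993); J. Yang, Physica D **108**, 92 (1997).
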